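# A shorter computation of the uncountable spectra of countable theories

Claude

*Autonomous unpublished manuscript*

### Abstract

For a complete first-order theory $T$ in a countable language, with infinite models, let $I(T,\kappa)$ count the models of size $\kappa$ up to isomorphism. Completing work of Morley, Lachlan, Saffe and Shelah, Hart, Hrushovski and Laskowski proved the following.

THEOREM. *On uncountable cardinals, $I(T,\kappa)$ is the minimum of $2^\kappa$ and a function from one of the twelve families listed in Theorem 6.1.*

We give a new proof. Its dividing line is whether a nonorthogonality class contains uncountably many weight one types over a countable model. A formula of least rank and Mycielski's theorem replace the two forcing constructions of the original proof. A comparison of large dimensions replaces the unique decomposition theorem.

## 1. Introduction

A countable list of first-order axioms with an infinite model has models of every infinite size, and one may ask how many. There is one rational vector space of each uncountable size $\kappa$, while there are $2^\kappa$ dense linear orders. The function $\kappa\mapsto I(T,\kappa)$ on uncountable cardinals is the *uncountable spectrum* of $T$.

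Shelah [15] showed that the spectrum is maximal unless the models of $T$ are built from well-founded trees of countable models, and he computed it when the depth of these trees is infinite. Saffe [14] settled the $\omega$-stable case. Hart, Hrushovski and Laskowski [5] treated the remaining theories. Theirs is the only proof we know of.

The lower bounds of [5] come from two ways in which a regular type can misbehave: there may be no prime model over it, or no strongly regular type in its class. Each has its own forcing construction, and both need "special" types. The resulting models are carried down a tree using a unique decomposition theorem, proved separately in [6], together with reflecting sets and cardinal arithmetic.

We make two simplifications.

- We count weight one types instead of regular types, which merges the two failures into one. We choose a formula of least rank carrying uncountably many such types. Forking lowers rank, so all interference between leaves is countable, and Mycielski's theorem removes it (Proposition 3.6).
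- The classes of uncountable dimension are invariants of a model, and they determine the shape of the trees we build. Each step down a tree therefore exponentiates the number of models, with nothing lost and no parameters named (Proposition 4.2).

The separation of the last two spectra, in Section 5.3, is the one place where our argument is not shorter. At that point [5] refers to a method from [1], and we give a full proof. No result of [5] or [6] is used.

Several ideas are inherited. From [5] come the use of descriptive set theory, the idea of minimizing a rank, the search for isolated points in $G_\delta$ sets of types, the proof of Proposition 5.2(2), and the outline of the case division. Proposition 4.2 is a form of the quasi-isomorphism method of Shelah, as developed in [2] and [3]. Trees of nonorthogonality classes are studied in [17]. Lemma 3.8 adapts Lascar's construction of strongly regular types in $\omega$-stable theories (see [10], [11]).

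## 2. Background

Throughout, $\kappa=\aleph_\alpha$ is uncountable, $\mu=|\alpha+\omega|$ is the number of cardinals $\le\kappa$, and $\mathfrak c=2^{\aleph_0}$. A theory is *classifiable* if it is superstable, has NDOP, and has prime models over pairs.

THEOREM 2.1 (Shelah [15, Chapters VIII–XII]).

1. *If $T$ is unclassifiable or deep, then $I(T,\kappa)=2^\kappa$.*
2. *If $T$ is classifiable and shallow of infinite depth, its spectrum is given by line 2 of Theorem 6.1.*
3. *If $T$ is not $\omega$-stable, then $I(T,\kappa)\ge\min\{2^\kappa,\beth_2\}$.*

THEOREM 2.2 (Morley [12], Lachlan [8], [9], Saffe [14]; see [1]). *The spectrum of an $\omega$-stable theory is given by one of the lines 1, 2, 6, 8, 9, 11, 12 of Theorem 6.1.*

We may therefore adopt the following convention.

> *From now on $T$ is countable, classifiable, of finite depth, and not $\omega$-stable.*

We work in $\mathfrak C^{eq}$. Rank means $R^\infty$, $\downarrow$ is independence, $d_p$ is the defining scheme of $p$, and $X/A$ is the strong type of $X$ over $A$.

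A *class* is a nonorthogonality class of regular types. A *representative over $A$* is a member of the class in $S(A)$. The *constituents* of a type are the classes to which it is nonorthogonal. A weight one type has a single constituent, called its class. If $X$ has weight one over a model $B$, then each element of $X\setminus B$ dominates $X$ over $B$.

Write $\mathbf p\prec\mathbf q$ if, for some model $B$ and some $a/B$ of weight one and class $\mathbf p$, we have $\mathbf q\perp B$ and $\mathbf q\not\perp Ba$. The *depth* of $\mathbf p$ is the number of steps in a longest $\prec$-sequence starting from $\mathbf p$. These numbers are bounded, since $T$ has finite depth.

FACT 2.3 (see [1], [11], [13], [15]).

1. *A class nonorthogonal to $A$ is fixed by all automorphisms over $\mathrm{acl}(A)$. Let $A\downarrow_CB$. A class nonorthogonal to both $AC$ and $BC$ is nonorthogonal to $C$. By NDOP, a class nonorthogonal to $ABC$ is nonorthogonal to $AC$ or to $BC$.*
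2. *Classes of positive depth are trivial [15, X 7.2]. If $x/A$ has weight one and trivial class, $b\downarrow_Ac$, and $x$ forks with $bc$ over $A$, then $x$ forks with $b$ or with $c$ over $A$ [2].*
3. *If $A$ is countable and contains a model $M$, the $\ell$-isolated types form a dense $G_\delta$ in $S(A)$, and $A$ dominates their realizations over $M$. So $A$ lies in a countable model that it dominates over $M$.*
4. *If $\mathbf q$ is a constituent of $b/A$, there are $y$ and $A'\supseteq A$ in $\mathrm{acl}(Ab)$ such that $\mathbf q$ is the only constituent of $y/A'$ (existence of semiregular types, [13, Chapter 7, §1]).*
5. *Let $q\in S(A)$ be strongly regular, and let $N\supseteq A$ be a model.*
   - *If $N$ omits $q$, then $q$ has a unique extension to $N$. If moreover $A$ is a model, then $q\perp N/A$.*
   - *If $A\subseteq M\subseteq N$, then $\dim(q,N)=\dim(q,M)+\dim(q|M,N)$. The last term depends only on $M$, $N$ and the class of $q$.*
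   - *If $q'\in S(A')$ is strongly regular in the same class, and $A'\subseteq N$ differs finitely from $A$, then $\dim(q,N)$ is finite if and only if $\dim(q',N)$ is.*

Item 5 is usually stated for $\omega$-stable theories, but its proof uses only strong regularity.

In a *tree of models*, each node other than the root has weight one over its predecessor, and the class of this type is the *class of the node*. This class is orthogonal to the predecessor's predecessor, if there is one. The successors of a node are independent over it.

FACT 2.4 ([15, Chapter XII], [3], [4]). *A tree of models is independent, and there is a constructible model $N$ over it, unique up to isomorphism, called its* sum. *A class nonorthogonal to $N$ is nonorthogonal to a unique least node.*

The *partial sum* over a subtree $J$ is a sum $N_J\subseteq N$ of $J$ such that $N$ is constructible over $N_J$ and the tree. The usual properties of constructions give the following.

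- Partial sums extend to larger subtrees.
- Every finite tuple lies in a partial sum over a finite subtree.
- The countable partial sums include a closed unbounded family, when the nodes are countable.
- The constituents of $N/N_J$ are classes of nodes outside $J$.

We write $\oplus$ for the sum of two independent models.

Recall that $M\subseteq_{na}N$ means that $M\preceq N$, and that each $L(M)$-formula with a solution in $N\setminus M$ has, for every finite $F\subseteq M$, a solution in $M\setminus\mathrm{acl}(F)$.

FACT 2.5 (Shelah–Buechler [16]; see also [13, Chapter 8]).

1. *If $M\subsetneq N$, then some element of $N$ has regular type over $M$.*
2. *Every infinite $A\subseteq N$ lies in an $na$-submodel of $N$ of the same size. If $B\subseteq A$ and $B\subseteq_{na}N$, this submodel can be taken dominated by $A$ over $B$.*
3. *If $B\subseteq_{na}N$, every constituent of $N/B$ has a representative over $B$ that is realized in $N$.*
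4. *Suppose $B\subseteq_{na}N$, $B\subseteq N_1\subseteq N$, and an element of $N$ has a regular type over $N_1$ of class $\mathbf q\not\perp B$. Then some $y\in N$ with $y\downarrow_BN_1$ has regular type of class $\mathbf q$ over $B$.*

For $B\subseteq_{na}N$, a *component* of $N$ over $B$ is a maximal subset $Q\supseteq B$ of weight one over $B$. By item 2, $Q\subseteq_{na}N$. By item 3 and maximality, every constituent of $N/Q$ is nonorthogonal to $B$.

A *decomposition* of $N$ is built as follows. Start with a countable $na$-submodel. Above a node already chosen, take a maximal independent family of weight one tuples of $N$ that are orthogonal to the preceding node. Enlarge each tuple either to a countable $na$-submodel of weight one, where we continue, or to a component, where we stop.

Then $N$ is the sum of the resulting tree. Otherwise item 1 gives a regular type over the sum. Item 4, applied at the least node nonorthogonal to it, contradicts the maximality of a family or of a component.

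Finally, write $M\subseteq_{\aleph_1}N$ if each type of a countable tuple from $N$ over a countable subset of $M$ is realized in $M$.

FACT 2.6 (Shelah [15, XIII 4.5]). *If $M\subseteq_{\aleph_1}N$, then any two submodels of $N$ of weight one over $M$, with the same nontrivial class, are isomorphic over $M$.*

From descriptive set theory [7] we use Silver's dichotomy for coanalytic equivalence relations, the Kuratowski–Ulam theorem, and Pettis's theorem that a nonmeager analytic subgroup is open. We also use Mycielski's theorem: given countably many meager finitary relations on $2^\omega$, some perfect set has no tuple of distinct elements in any of them.

## 3. A dividing line

*Definition* 3.1.

1. A *chain* $\overline M$ of length $n$ is a tree of countable models $M_0\subset\dots\subset M_{n-1}$. Its *top* is $M=M_{n-1}$.
2. A class is *relevant* to $\overline M$ if it is nonorthogonal to $M$ and, when $n>1$, orthogonal to $M_{n-2}$. The set of relevant classes is $R(\overline M)$. Let $d$ be the greatest length of a chain with $R(\overline M)\neq\emptyset$.
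3. A class is *tame* if, over each countable model, only countably many weight one types have this class. Otherwise it is *wild*.
4. *Level $n$ is tame* if, for every chain of length $n$, the set $R(\overline M)$ is countable and consists of tame classes.
5. The *children* of a finite tuple $c$ over a model $B$ are the classes nonorthogonal to $Bc$ and orthogonal to $B$.

The main lower bounds are as follows. Their proof is completed in Section 5.1.

THEOREM 3.2. *Let $\overline M$ be a chain of length $n$.*

1. *If $R(\overline M)$ is uncountable or contains a trivial wild class, then $I(T,\kappa)\ge\min\{2^\kappa,\beth_{n-1}(\mu^{\mathfrak c})\}$.*
2. *If $R(\overline M)$ contains a wild class, then $I(T,\kappa)\ge\min\{2^\kappa,\beth_{n+1}\}$.*

### 3.1. Chains

LEMMA 3.3. *Given a chain $\overline M$ of length $n$ and a countable set $A$, there is a chain $\overline M'$ of length $n$ whose top contains $AM$, with $M_{n-2}\subseteq M'_{n-2}$ and $M'_{n-2}\downarrow_{M_{n-2}}M$ if $n>1$. In particular $R(\overline M)\subseteq R(\overline M')$.*

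*Proof.* The case $n=1$ is clear. For $n>1$, choose a countable model $B\supseteq M_{n-2}$ with $B\downarrow_{M_{n-2}}M$, successively minimizing the rank over $BM$ of each finite tuple from $A$. Then $M$ dominates $A$ over $B$.

By induction, enlarge $M_0,\dots,M_{n-2}$ to a chain whose top $M'_{n-2}$ contains $B$. Move this chain over $B$ so that $M'_{n-2}\downarrow_BAM$. Add a countable model containing $M'_{n-2}AM$ and dominated by $M$ over $M'_{n-2}$. □

We call this *enlarging* the chain. It shows that a class $\mathbf q$ relevant to a chain of length $n$ has depth at most $d-n$. Indeed, if $B$ and $a$ witness $\mathbf q\prec\mathbf q'$, enlarge the chain to contain $B$ and extend it by a model dominated by a generic copy of $a$. A conjugate of $\mathbf q'$ is relevant to the longer chain.

LEMMA 3.4. *Let the model $Q$ have weight one over the model $B$, and let $B\subsetneq A\subseteq Q$. If $\mathbf q\not\perp Q$ and $\mathbf q\perp A$, then some constituent $\mathbf r$ of $Q/A$ satisfies $\mathbf r\perp B$ and $\mathbf r\prec\mathbf q$.*

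*Proof.* Choose a finite $b\in Q$ with $\mathbf q\not\perp Ab$. Choose $a$-models $B'\supseteq B$ and $A'\supseteq AB'$ with $B'\downarrow_BQ$ and $A'\downarrow_{AB'}Q$. Then $\mathbf q\perp A'$.

The $a$-prime model $A'[b]$ is $a$-prime over finitely many independent realizations of regular types. By NDOP, $\mathbf q\not\perp A'[x]$ for one of them, $x$. The class $\mathbf r$ of $x$ is a constituent of $b/A$, and $\mathbf r\prec\mathbf q$.

If $\mathbf r\not\perp B$, we can choose $x\downarrow_{B'}A'$, and NDOP gives $\mathbf q\not\perp B'[x]$. But $B'[x]\downarrow_BA$, so $B'[x]\downarrow_BQ$ by domination. Hence $\mathbf q\not\perp B$, which is false. □

Taking $A=Bc$ gives the following consequence.

> $(*)$ Let $B$ be the top of a chain of length $n-1$, let $Q/B$ have weight one and relevant class, and let $c\in Q\setminus B$. Every class of depth $d-n$ that is nonorthogonal to $Q$ and orthogonal to $B$ is a child of $c$.

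LEMMA 3.5. *Let $M$ be countable, $\psi\in L(M)$, and $\mathcal K$ a countable set of classes. Suppose that, over each countable $M'\supseteq M$, tuples from $\psi$ realize only countably many weight one types with class in $\mathcal K$. Then tuples from $\psi$ realize only countably many types over $M$ whose constituents all lie in $\mathcal K$.*

*Proof.* Passing to nonforking extensions, assume $M\subseteq_{na}\mathfrak C$. Let $a$ be such a tuple, and let $N$ be a model containing $Ma$ and dominated by $a$ over $M$. Then $N$ is the sum of components $P_1,\dots,P_k$ over $M$, with classes in $\mathcal K$.

Put $A_i=M\cup\psi(P_i)$. Lemma A.1, applied to each $P_i$ in turn, gives $a\downarrow_{A_1\dots A_k}P_1\dots P_k$. By the open mapping theorem, $\mathrm{tp}(a/A_1\dots A_k)$ is isolated. So $\mathrm{tp}(a/M)$ is determined by one formula and the types over $M$ of independent finite tuples from the sets $\psi(P_i)$. There are countably many choices for these. □

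In particular level 1 is not tame, since $T$ is not $\omega$-stable.

### 3.2. Free families of leaves

The *$\lambda$-frame* over $\overline M$ is the tree with branch $\overline M$ in which each copy of $M_k$, for $k<n-1$, has as successors $\lambda$ copies of $M_{k+1}$. The copies of $M$ are its *top nodes*.

PROPOSITION 3.6. *Let $\mathbf q\in R(\overline M)$ be wild. After enlarging $\overline M$, there are a set $I$ of size $\mathfrak c$, countable models $L_i$ $(i\in I)$ of weight one and class $\mathbf q$ over $M$, and types $p_i\in S(M)$ of tuples from $L_i\setminus M$, with the following property.*

*For finite $F\subseteq I$, let $V_F$ be the sum of the $\omega$-frame with $\omega$ copies of each $L_j$ $(j\in F)$ placed on $M$. Let $\mathcal K$ be the set of copies of $\mathbf q$ at the top nodes. Suppose that*

$(\dagger)$ *some realization $a$ of $p_i$ has every coordinate forking with $V_F$ over $M$, and all constituents of $a/V_F$ in $\mathcal K$.*

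*Then $i\in F$.*

*Proof.* Choose $\psi$ of least rank $\beta$ such that, over some countable model containing its parameters, tuples from $\psi$ realize uncountably many weight one types of class $\mathbf q$. Enlarge the chain so that $M$ is such a model. We may discard coordinates lying in $M$ and fix the length of the tuples.

Consider the enumerated countable models of weight one and class $\mathbf q$ over $M$ that begin with such a tuple. Their types form an analytic set, by Appendix B. Restriction to the initial tuple has uncountable range, so it is injective on some Cantor set $I_0$. This defines $L_i$ and $p_i$ for $i\in I_0$.

Fix $F$. A tuple $a$ as in $(\dagger)$ has all its coordinates in a single $L(V_F)$-formula of rank less than $\beta$. The ordinal $\beta$ is the same for all conjugates of $\mathbf q$. So, by its minimality and Lemma 3.5, there are only countably many possibilities for $\mathrm{tp}(a/V_F)$. Hence $(\dagger)$ holds for only countably many $i$.

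For each $m\ge0$, consider the set of $(i,j_1,\dots,j_m)$ satisfying $(\dagger)$ with $F=\{j_1,\dots,j_m\}$. It is analytic by Appendix B, and it has countable sections in $i$. So it is meager. Mycielski's theorem gives the required perfect $I\subseteq I_0$. □

### 3.3. Prime models and strongly regular types

LEMMA 3.7. *Let $S$ be a countable set of weight one and tame class over a countable model $B$. Suppose each finite subset of $S$ lies in a finite $s\subseteq S$ with $\mathrm{tp}(S/Bs)$ stationary. Then there is a prime model $B(S)$ over $BS$.*

*Proof.* Let $x$ be $\ell$-isolated over $BS$. Choose such an $s\not\subseteq B$ with $x\downarrow_{Bs}S$. Then $\mathrm{tp}(x/BS)$ is determined by $s$ and $\mathrm{tp}(xs/B)$, and the latter has weight one and the class of $S$. So the dense $G_\delta$ of $\ell$-isolated types is countable. By Baire's theorem the isolated types are dense. □

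The hypothesis on finite subsets is automatic when $S$ is finite. We write $B(q)$ for the prime model over $B$ and a realization of $q$.

LEMMA 3.8. *Let $\overline M$ have length $n$, with $R(\overline M)$ countable, and let $\mathbf q\in R(\overline M)$. Then $\mathbf q$ has a strongly regular representative over $M$ in each of these cases:*

(a) *$\mathbf q$ is tame and has a representative over $M$;*

(b) *level $n>1$ is tame, and $\mathbf q$ is a constituent of $P/A$, where $A\subseteq P$ and $P\supseteq M$ is a model of weight one over $M_{n-2}$.*

*Proof.* In both cases $\mathbf q$ has a representative $q$ over a countable $M^*\supseteq M$ such that the constituents of $M^*/M$ are tame and relevant. In (a), take $M^*=M$. In (b), Fact 2.3(4) gives a countable $M^*$ between $M$ and $P$, and a type over it whose only constituent is $\mathbf q$. A model dominated by a realization of this type realizes a representative, by Fact 2.5(1). Also $M^*/M\perp M_{n-2}$, by Lemma A.2.

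Let $x$ realize $q$, and let $N^*\supseteq M^*x$ be a model dominated by $x$ over $M^*$. The types in $S(M)$ whose constituents are all tame and relevant form a countable set by Lemma 3.5, and a $G_\delta$ by Lemma B.1. So every nonempty subset of this set has an isolated point. In particular, some formula $\varphi$ isolates a type $t$ in
$$Z=\{\mathrm{tp}(y/M):y\in N^*\setminus M^*\}.$$

*Claim.* If $y$ satisfies $\varphi$, $C\supseteq M$, and $\mathbf q$ is a constituent of $y/C$, then $y$ realizes $t|C$.

Suppose not. Choose $\chi(v,c)\in\mathrm{tp}(y/C)$ that implies $\varphi$ and is not in $t|C$. Moving $Cy$ over $M$, we may assume $C\downarrow_MM^*$. Since $y/C\not\perp q$, there is an $L(M^*)$-formula $\theta$ such that $c$ satisfies
$$\exists z\;d_qu\;\exists v\,\big[\chi(v,c)\wedge\theta(u,v,z)\wedge\neg d_qu'\,\theta(u',v,z)\big].$$
By finite satisfiability, some $m\in M$ satisfies the same formula, with $\chi(v,m)$ implying $\varphi$ and not in $t$. Take $z\in M^*$, $u=x$, and a witness $v\in N^*$. Then $v\notin M^*$. So $\mathrm{tp}(v/M)$ is a member of $Z$ that contains $\varphi$ and differs from $t$. This contradiction proves the Claim.

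Now apply the Claim with $C=M^*$ to a realization of $t$ in $N^*\setminus M^*$. It shows that $t$ has weight one and class $\mathbf q$. The Claim then says that $t$ is strongly regular via $\varphi$. □

## 4. Towers and iteration

The *dimension* of a class in a model $N$ is $\aleph_0$ plus the supremum of the sizes of independent sets of weight one tuples of that class in $N$, over countable submodels. The class is *large* in $N$ if its dimension is uncountable.

In the sum of a tree of countable models, the dimension of $\mathbf q$ is $\aleph_0$ plus the number of nodes of class $\mathbf q$. Indeed, these nodes have a common predecessor, so they are independent. And the sum is orthogonal to $\mathbf q$ over any partial sum that contains them all.

*Definition* 4.1. Fix a chain $\overline M$ of length $n$.

1. A *decoration* is a tree of at most $\kappa$ countable models with root $M$, in which the successors of $M$ have relevant classes and some class occurs uncountably often. If $n=1$, we require exactly $\kappa$ nodes.
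2. A *tower* is the $\kappa$-frame with a copy of a decoration on each top node. For a node $\eta$, let $\mathcal Q(\eta)$ be the set of large classes of nodes strictly above $\eta$.
3. Nodes $\eta,\nu$ of equal level, in two towers with the same sum, are *linked* if $\mathcal Q(\eta)=\mathcal Q(\nu)$.
4. A family of decorations is *separated* if, in towers built from it, linked top nodes always carry the same decoration.

PROPOSITION 4.2. *If a chain of length $n$ has a separated family of $\theta\ge\aleph_0$ decorations, then $I(T,\kappa)\ge\min\{2^\kappa,\beth_{n-1}(\theta)\}$.*

*Proof.* Take two towers with the same sum $N$. Their roots are linked, since largeness depends only on $N$.

Let $\eta,\nu$ be linked nodes of level less than $n-1$. The successors of $\eta$ and of $\nu$ have the same class, namely the unique member of $\mathcal Q(\eta)$ of greatest depth. Choose a countable model $A$ that contains $\eta$ and $\nu$ and is a partial sum of both towers. For a node $\zeta$ minimal outside $A$, let $T_\zeta$ be the union of the nodes at or above $\zeta$. In either tower, these sets are independent over $A$. Each has weight one over $A$, with the class of $\zeta$.

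Let $\zeta$ be a successor of $\eta$ outside $A$, and let $\mathbf q\in\mathcal Q(\zeta)$. Then $\mathbf q$ is large and orthogonal to $A$. So $\mathbf q\in\mathcal Q(\xi)$ for some node $\xi$ of the second tower that is minimal outside $A$. As $\mathbf q$ is nonorthogonal to both $T_\zeta$ and $T_\xi$, these sets fork over $A$.

Hence $\xi$ has the class of $\zeta$, and so is a successor of $\nu$. By weight one, $\xi$ does not depend on $\mathbf q$. Thus $\mathcal Q(\zeta)\subseteq\mathcal Q(\xi)$, and symmetry gives equality. So all but countably many successors of $\eta$ are linked to successors of $\nu$, and conversely.

Define the *colour* of a top node to be its decoration, and the colour of a lower node to be the set of colours of its successors. Use only towers in which each colour occurring among the successors of a node occurs there $\kappa$ times. By downward induction, linked nodes have the same colour. So the colour of the root is an invariant of $N$.

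If $\lambda$ colours are available at one level, then at least $\min\{2^\lambda,2^\kappa\}$ are available at the level below. All these sums have size $\kappa$. □

## 5. The counting

### 5.1. Lower bounds

*Proof of Theorem* 3.2. By Theorem 2.1(3), we may assume $\kappa>\mathfrak c$. We shall choose countable models $L_i$ of weight one over $M$, indexed by a set $I$ of size $\mathfrak c$.

Let $g$ be a function on $I$ that takes the value $\kappa$, and whose values are $0$ or uncountable cardinals $\le\kappa$. Let $D_g$ be the decoration with $g(i)$ copies of $L_i$ on $M$. For part 1 we use all $\mu^{\mathfrak c}$ such functions. For part 2 we use the $\beth_2$ functions with values in $\{0,\kappa\}$.

It suffices to show that each $D_{g'}$ can be linked with at most $\mathfrak c$ of the $D_g$. For then the graph of linked pairs has connected components of size at most $\mathfrak c$. A transversal is separated, and Proposition 4.2 applies. So let $\eta,\nu$ be linked top nodes, carrying $D_g$ and $D_{g'}$, in towers with sum $N$.

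*Case* 1: $R(\overline M)$ is uncountable. Take a countable $A\subseteq_{na}\mathfrak C$ containing $M$, and enlarge the chain to contain $A$. By Fact 2.5(3), every class nonorthogonal to $A$ has a representative over $A$. So two types over $A$ have the same constituents if and only if they are orthogonal to the same types over $A$.

By Appendix B, this equivalence relation is coanalytic, and the types with relevant constituents form a Borel set. Silver's theorem now gives $\mathfrak c$ relevant classes $\mathbf q_i$ with representatives over $A$. Let $L_i$ have class $\mathbf q_i$.

If the copy of $\mathbf q_i$ at $\eta$ is the copy of some $\mathbf q_j$ at $\nu$, then $g(i)=g'(j)$. Otherwise $g(i)=0$. So $g$ is determined by $g'$ and the type of the pair of countable models at $\eta$ and $\nu$.

*Case* 2: $\mathbf q\in R(\overline M)$ is wild. Take $L_i$ and $p_i$ from Proposition 3.6, and identify the model at $\eta$ with $M$. In either tower, the copies of $\mathbf q$ at the top nodes are exactly the large classes conjugate to $\mathbf q$, because the nodes of the frame have classes of greater depth. Let $\mathcal B$ be the set of these copies other than $\mathbf q$.

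For a model $V\supseteq M$, let $\delta_i(V)$ be the supremum of the sizes of $M$-independent sets of realizations $a$ of $p_i$ for which $a/V$ has all constituents in $\mathcal B$. If $V\subseteq V'$ and $V'/V$ has all constituents in $\mathcal B$, then $\delta_i(V)=\delta_i(V')$.

*Claim.* $\delta_i(N)>0$ if and only if $g(i)>0$. If $\mathbf q$ is trivial, then $\delta_i(N)=g(i)$.

Clearly $\delta_i(N)\ge g(i)$. Let $V$ be the partial sum of the first tower that omits all decorations except the one at $\eta$. Then $\delta_i(N)=\delta_i(V)$. Let $a$ be a realization of $p_i$ counted by $\delta_i(V)$. Since $\mathbf q\notin\mathcal B$, the tuple $a$ forks with $V$ over $M$. By weight one, so does each of its coordinates.

The type $a/V$ is based on a partial sum over a finite subtree, which we take to include the top nodes carrying its constituents. This partial sum embeds in $V_F$, for a finite $F$ in the support of $g$. So $(\dagger)$ holds, and $i\in F$.

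Now suppose that $\mathbf q$ is trivial. The nodes of the frame have classes other than $\mathbf q$, so $a$ forks over $M$ with a single leaf $L$ at $\eta$, say a copy of $L_j$. Repeat the last argument over the partial sum of the frame and $L$. The constituents of $a$ over it lie in $\mathcal B\cup\{\mathbf q\}$, so $(\dagger)$ holds with $F=\{j\}$. Thus $j=i$. Independent tuples fork with distinct leaves, so $\delta_i(N)\le g(i)$. This proves the Claim.

Finally, take a countable partial sum $A$ of the *second* tower that contains $M$ and $\nu$. Extend it to a partial sum $V'$ by adding the rest of the frame and the decoration at $\nu$. Then $\delta_i(N)=\delta_i(V')$ for all $i$.

The isomorphism type of $(V',M,\mathcal B)$ is determined by $g'$ and that of $A$, taken with its subtree, the node $\nu$, and the enumeration of $M$. There are at most $\mathfrak c$ possibilities for the latter. By the Claim, there are at most $\mathfrak c$ possibilities for $g$. □

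PROPOSITION 5.1. *In each case below, $I(T,\kappa)$ is at least the minimum of $2^\kappa$ and the cardinal given.*

1. $\beth_{d-1}(\mu)$, *if $\alpha\ge\omega$ and either $d>1$ or some chain has two relevant classes.*
2. $\beth_{d-1}(\mu^{\aleph_0})$, *if $\alpha\ge\omega$ and some chain of length $d$ has infinitely many relevant classes.*
3. $\beth_{d-2}$, *if $d>1$.*
4. $\beth_n$, *if level $n>1$ is tame and, in some chain of length $n$, a finite $c\in M$ has infinitely many children over $M_{n-2}$.*

*Proof.* We apply Proposition 4.2, enlarging chains so that the classes used have representatives over the top. Linked top nodes have the same large classes. So the number of these classes, and the set of their dimensions, are invariants of a decoration.

For (1), take $\lambda$ copies of one leaf, for each uncountable $\lambda\le\kappa$. When $d=1$, add $\kappa$ leaves of a second class. For (2), realize every countable set of uncountable cardinals with maximum $\kappa$ as a set of dimensions.

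For (3), take a chain $M_0\subset\dots\subset M_d$. Decorate $M_{d-2}$ with $\kappa$ copies of $M_{d-1}$, exactly $m$ of which carry $\kappa$ copies of $M_d$. This decoration has $m+1$ large classes, so we obtain $\aleph_0$ separated decorations.

For (4), choose a finite $b\subseteq M_{n-2}$ with $c\downarrow_bM_{n-2}$, and put $e=bc$. By Fact 2.3(1), the children of $c$ are exactly the classes nonorthogonal to $e$ and orthogonal to $b$. So the compact group $\mathrm{Aut}(\mathrm{acl}(e)/e)$ acts on this countable set. The stabilizers are analytic and of countable index, hence open. Thus there are infinitely many orbits $O_l$, all finite.

Choose a leaf with class in each $O_l$. For nonempty $S\subseteq\omega$, let $D_S$ have $\kappa$ copies of the $l$-th leaf for each $l\in S$.

If $e',e''$ are conjugates of $e$, relate $l$ to $l'$ when the copy of $O_l$ at $e'$ meets the copy of $O_{l'}$ at $e''$. This relation has finite sections in both directions, and depends only on $\mathrm{tp}(e'e'')$. Only countably many such types occur in sums of these towers, because every tuple is isolated over a finite subtree.

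By diagonalization, choose an infinite $X\subseteq\omega$ in which each of these countably many relations holds of only finitely many pairs of distinct elements. If $S,S'\subseteq X$ and $D_S$ is linked with $D_{S'}$, then $S\triangle S'$ is finite. This gives $\mathfrak c$ separated decorations. □

### 5.2. Upper bounds

For $1\le k\le d$, consider the top $B$ of a chain of length $k$, and the models of size at most $\kappa$ that have weight one and relevant class over $B$. Let $c_k$ be the supremum, over all such chains, of the number of their isomorphism types over $B$. Let $c_0$ be the number of models of size at most $\kappa$.

Put $\sigma=\aleph_0$ if some chain of length $d$ has infinitely many relevant classes, and $\sigma=1$ otherwise.

PROPOSITION 5.2.

1. *We have $c_d\le\mathfrak c$, and $c_k\le\mathfrak c\cdot\mu^{c_{k+1}}$ for $k<d$. So if $\theta\ge\mu+c_{d-1}$, then $I(T,\kappa)\le\beth_{d-1}(\theta)$.*
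2. *Suppose that for all chains of length $d$, the set $R(\overline M)$ is countable and its trivial members are tame. Then $c_{d-1}\le\mu^\sigma+\beth_2$. If also $d=1$ and every chain has just one relevant class, then $I(T,\kappa)\le\beth_2$.*
3. *If level $d$ is tame, then $c_{d-1}\le\mu^\sigma+\mathfrak c$.*
4. *If $d>1$ and levels $d-1$ and $d$ are tame, then $c_{d-1}\le\mu^\sigma$.*

*Proof.* (1) Given $P$ over $B$, choose a countable $M\subseteq_{na}P$ properly containing $B$. By Lemma A.2, $P/M\perp B$. So $P$ is a sum of components over $M$, whose classes are relevant to the longer chain. If $k=d$ there are none, and $P=M$. For $k=0$, omit $B$.

(3) Now the components over $M$ are countable. Let $L$ be one whose class is tame. By Lemma 3.8(a) the class has a strongly regular representative $q$ over $M$, and $L$ contains a copy of $M(q)$. If this copy were proper, Lemma A.2 would give a class relevant to a chain of length $d+1$. So $L\cong_MM(q)$. Hence $P$ is determined by $M$ and one cardinal for each relevant class.

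(2) The preceding paragraph still applies to components of tame class. Let $M'$ be the partial sum containing, for each isomorphism type of component, all copies if there are countably many, and $\aleph_1$ copies otherwise. Then $|M'|\le\mathfrak c$ and $M'\subseteq_{\aleph_1}P$.

Wild classes are nontrivial here. So by Fact 2.6, the remaining components of a wild class all give isomorphic extensions of $M'$. Thus $P$ is determined by $M'$, together with one component and one cardinal for each class. There are at most $\beth_2\cdot\mu^\sigma$ choices. If there is one class and $|P|=\kappa>\mathfrak c$, the cardinal must be $\kappa$.

(4) By Lemma 3.8(a), $P$ contains $M=B(p)$ for a strongly regular $p$. Fixing one $p$ in each class, there are countably many such $M$. Take a maximal independent set of realizations in $P$ of strongly regular types over $M$, and form the sum of the corresponding models $M(q)$.

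Suppose a regular type over this sum is realized in $P$. Its class is orthogonal to $B$, by Lemma A.2. It is nonorthogonal to $M$, since no class is relevant to a chain of length $d+1$. Lemma 3.8(b) and Fact 2.3(5) then contradict maximality. So the sum is $P$, and $P$ is determined by $M$ and one cardinal for each relevant class. □

### 5.3. The final case

Throughout this subsection we assume:

- $d\ge4$, levels $d-2$, $d-1$ and $d$ are tame, and $\sigma=1$;
- in every chain of length $d-1$, each finite tuple from the top has finitely many children over $M_{d-3}$.

PROPOSITION 5.3. *Either $I(T,\kappa)\ge\min\{2^\kappa,\beth_{d-1}\}$ for all uncountable $\kappa$, or $I(T,\aleph_\alpha)\le\beth_{d-2}$ for all finite $\alpha>0$.*

The question is whether infinitely many finite dimensions can be told apart at level $d$. Such a dimension depends on a choice of parameters, so we minimize over all choices.

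Let $B$ be the top of a chain of length $d-2$. Let $c$ realize a strongly regular type over $B$ with relevant class, and put $M=B(c)$. By $(*)$, finitely many classes of positive depth are relevant to $M$. For each of them that has a strongly regular representative over $M$, fix one, $p$.

For each such $p$, let $x$ realize $p$ and put $K=M(x)$. Let $q_1,\dots,q_s$ be strongly regular representatives over $K$ of those classes that are nonorthogonal to $K$, are orthogonal to $M$, and have such a representative.

Choose a finite $a\in K$ containing $x$, and a finite $e\in M$ containing $c$, with one $e$ serving for all $p$, so that:

- $p$ and $\mathrm{tp}(a/M)$ are based and stationary on $Be$, and $p|Be$ is strongly regular;
- each $q_l$ is based and stationary on $Bea$, and $q_l|Bea$ is strongly regular;
- $\mathrm{tp}(a/Mx)$ is isolated by a formula over $Bex$.

These choices are made once for each type of $c$ over $B$.

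A *marker* is a realization $b$ of one of the types $\mathrm{tp}(a/Be)$. Let $q_l^b\in S(Beb)$ be the corresponding conjugate of $q_l|Bea$. The *vector* of $b$ in a model $N\supseteq Beb$ is $(\dim(q_l^b,N))_l$. Its *norm* $|b|_N$ is the sum of the finite entries.

By triviality, forking over $Be$ is an equivalence relation on the markers in $N$. Its classes are the *points* of $N$. The *size* of a point is the least norm of a marker in it.

LEMMA 5.4. *Fix $B$ and a finite $\alpha$. Consider the models $Q\supseteq Be$ of weight one over $B$ and cardinality at most $\aleph_\alpha$ whose points have bounded size. They fall into countably many isomorphism types over $B$.*

*Proof.* Choose a marker of least norm in each point, and let $E$ be the set of these markers. For $b\in E$, choose bases of the types $q_l^b$ in $Q$. Together with $e$, these form an independent tree $S$ of finite tuples, each realizing a stationary type over $B$ and its predecessors. Only finitely many vectors occur. So the isomorphism type of $S$ over $B$ is described by finitely many cardinals, and there are countably many possibilities.

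Choose a countable subtree $S_0$ as follows. At each of its nodes, and for each type and vector, it contains all such successors if there are countably many, and infinitely many otherwise. Any finite part of $S$ can be mapped elementarily into $S_0$, fixing $B$ and a given finite part of $S_0$. Hence a formula isolating a type over $BS_0$ isolates one over $BS$.

So $Q_0=B(S_0)\subseteq Q$, which exists by Lemma 3.7, is independent from $S$ over $BS_0$. Treat each marker outside $S_0$, with its bases, in the same way over $Q_0$. Then put a prime model on each remaining basis element. We obtain a tree of models in $Q$ that contains $S$, and whose isomorphism type depends only on that of $S$.

Next observe that, if $BeE\subseteq A\subseteq Q$, then no constituent $\mathbf r\perp B$ of $Q/A$ has positive depth. Otherwise, by $(*)$ and Lemma 3.8(b), $\mathbf r$ is the class of one of the types $p$. Every realization of $p|Be$ in $Q$ extends to a marker, so $Q$ omits $p|A$. Therefore $p|A$ has a unique extension to $Q$. By triviality, $p\perp Q/A$, a contradiction.

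Now let $S\subseteq N_1\subsetneq Q$ with $B\subseteq N_1$, and let $\mathbf q$ be the class of a regular type over $N_1$ realized in $Q$. By Lemma A.2, $\mathbf q\perp B$. The observation shows that $\mathbf q$ has depth zero. Together with Lemma 3.4, it also shows that $\mathbf q\not\perp BeE$.

Suppose $\mathbf q\perp Be$. Then NDOP gives $b\in E$ with $\mathbf q\not\perp Beb$. By Lemma 3.8(b), $\mathbf q$ has a strongly regular representative over $B(eb)$. This model embeds in $K$ over $Be$ with $b\mapsto a$, so $\mathbf q$ is the class of some $q_l^b$. But then $q_l^b|N_1$ is realized in $Q$, although $S$ contains a basis. So $\mathbf q$ is a child of $e$.

There are finitely many children of $e$, and those that arise have strongly regular representatives over $Q_0$, by Lemma 3.8(b). Add to our tree a maximal independent family of prime leaves over $Q_0$ for these classes. By the above, the sum is $Q$. Only finitely many further cardinals are involved. □

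Consider a decomposition of a model $N$ with countable nodes at levels $0,\dots,d-3$. By Lemma 3.8(a), the maximal families above the nodes of level $d-3$ can be taken to consist of realizations $c$ of strongly regular types. We treat these as the nodes of level $d-2$.

Let $B'$ be a node of level $k-1$. For $k\le d-3$, a *pattern* over $B'$ is a countable set of weight one and relevant class over $B'$. For $k=d-2$, we require in addition that it be the union of a finite tree of models with root $B'$, in which each other node is prime over its predecessor and a finite tuple.

A successor of $B'$ is *repeated* if every pattern in $N$ that contains it has infinitely many copies over $B'$ in $N$, independent over $B'$.

There are at most $\mathfrak c$ types of patterns, and by tameness only countably many when $k=d-2$. For each type without infinitely many independent copies, fix a maximal independent family of copies. A successor that is not repeated forks with the union of these finite families. Hence:

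> $(**)$ A node has at most $\mathfrak c$ unrepeated successors, and a node of level $d-3$ has only countably many.

LEMMA 5.5. *Suppose that $M_0\subset\dots\subset M_{d-3}=B$ and $c$ form a branch of repeated nodes in $N$, and that for some choice of $e$ in $N$ the points of $N$ have unbounded size. Then $I(T,\kappa)\ge\min\{2^\kappa,\beth_{d-1}\}$.*

*Proof.* For one fixed $p$, choose markers $a_i$ $(i<\omega)$ in distinct points, each of least norm $n_i$ in its point. Passing to a subsequence, we may assume that $n_{i+1}>n_i+i$, that the same entries of their vectors are finite, and that these entries are nondecreasing in $i$.

As in Lemma 5.4, a prime model over $Be$ and the even-numbered markers is independent over $Be$ from the odd-numbered ones. It contains a copy of $M$. Keeping only the latter markers, we may assume that $M\subseteq N$ and that all $a_i$ are independent from $M$ over $Be$.

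Let $P_i$ be the tree with root $K$ and the fewest leaves $K(q_l)$ needed to give $a$ the vector of $a_i$, with infinite entries replaced by $\aleph_0$. By Fact 2.3(5), for every $j\ge i$ the tree $P_i$ embeds in $N$ over $M$ with $a\mapsto a_j$.

For infinite $S\subseteq\omega$, let $D_S$ decorate $M$ with $\kappa$ copies of $P_i$ for each $i\in S$. Let $N^*$ be the sum of a tower built from these decorations, over the chain $M_0\subset\dots\subset B\subset M$.

*Claim.* In $N^*$, the point of a copy of $P_i$ has size $n_i$.

We may assume that the copy lies on $M$. Its marker $a$ has norm $n_i$. Let $b$ be any marker in the same point. Let $N_0$ be a partial sum containing $b$, over a subtree consisting of this $P_i$ and finitely many other nodes.

The union of all nodes outside $P_i$ is independent over $Be$ from $a$, hence from $b$. So the classes of the $q_l^b$ are orthogonal to that union. They are therefore nonorthogonal to $K$, and are not classes of nodes outside $P_i$. Thus $b$ has the same vector in $N_0$ as in $N^*$.

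We now embed $N_0$ in $N$, fixing $M$ and sending $a$ to some $a_j$. We show, by downward induction on $k$, that such a subtree above level $k$ embeds in $N$.

- Above $M$, send the successors with their leaves into the points of distinct $a_j$, with $j$ large.
- Above a lower node $M_{k-1}$, first embed the part above $M_k$. By the induction hypothesis, the part above any other successor has a copy in $N$ that is a pattern containing the given node of level $k$. That node is repeated, so we can choose a copy independent from everything already placed.

The embedding extends to the prime model $N_0$. Identify $N_0$ with its image, so that $a=a_j$.

Suppose that $\dim(q_l^b,N)$ is finite and exceeds $\dim(q_l^b,N_0)$. Then the class $\mathbf q$ of $q_l^b$ is a constituent of $N/N_0$, and so of $N/K$ by Lemma A.2. Let $Q\supseteq K$ be a component of $N$ over $B$. Since $\mathbf q\perp B$, it is not a constituent of $N/Q$, so it is a constituent of $Q/K$. By Lemma 3.8(b), it is the class of some $q_{l'}^a$.

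By Fact 2.3(5), the dimension of $q_{l'}^a$ is also finite, and it increases by the same amount from $N_0$ to $N$. Summing these increases,
$$n_j\le|b|_N\le|b|_{N_0}+(n_j-n_i).$$
So $|b|_{N^*}=|b|_{N_0}\ge n_i$, which proves the Claim.

Now let $\eta,\nu$ be linked top nodes carrying $D_S$ and $D_{S'}$. Use primes for the copies of our data at $\nu$. The types $p$ and $p'$ have the same class. Take a countable common partial sum $A$ containing $\eta$ and $\nu$. By triviality, forking over $A$ matches the successors of $\eta$ outside $A$ with those of $\nu$ outside $A$.

Let $K$ be matched with $K'$, where these are roots of copies of $P_i$ and $P_j$. The model $A\oplus K$ realizes $p'|A$. So it contains a marker $b$ for $\nu$ with $b\downarrow_{B'e'}A$. All the models $A\oplus K$ are isomorphic over $A$, so we can choose $b$ with $C=|b|_{A\oplus K}$ independent of $K$.

The classes attached to $b$ are orthogonal to $A$ and nonorthogonal to $K$. The only nodes having these classes are therefore leaves on $K$. Hence $|b|_{N^*}\le C+n_i$.

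Also $b$ forks with the marker of $K'$ over $A$. By triviality, it does so over $B'e'$. The Claim gives $n_j\le C+n_i$. Symmetrically, $n_i\le C'+n_j$ for a constant $C'$.

The growth of the $n_i$ now forces $S\triangle S'$ to be finite. So there are $\mathfrak c$ separated decorations on a chain of length $d-1$, and Proposition 4.2 applies. □

*Proof of Proposition* 5.3. Assume that Lemma 5.5 never applies, and let $\alpha$ be finite. By Proposition 5.2, $c_k\le\beth_{d-1-k}$ for $k\le d-1$.

Decompose a model $N$ as above. At each unrepeated node, enlarge to a component and stop. At the end $c$ of a repeated branch, choose $e$, a marker of least norm in each point of $N$, and bases in $N$ for the types attached to these markers. This set has weight one over $B$. Enlarge it to a component $Q$. The points of $Q$ have bounded size, so Lemma 5.4 applies to $Q$.

Let $c'_k$ count the possibilities for the part of this decomposition at and above level $k$ on a repeated branch. Then $c'_{d-2}\le\aleph_0$. By $(**)$,
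$$c'_{d-3}\le\mathfrak c\cdot\aleph_0^{\aleph_0}\cdot\mathfrak c^{\aleph_0}=\mathfrak c.$$
For $k<d-3$ we have $d-2-k\ge2$, and so, inductively,
$$c'_k\le\mathfrak c\cdot\aleph_0^{c'_{k+1}}\cdot(c_{k+1})^{\mathfrak c}\le\beth_{d-2-k}.$$
Taking $k=0$ finishes the proof. □

## 6. The spectra

THEOREM 6.1 (Hart–Hrushovski–Laskowski). *Let $T$ be a countable complete theory with infinite models, and write $\mu=|\alpha+\omega|$. As a function of $\alpha>0$, $I(T,\aleph_\alpha)$ is the minimum of $2^{\aleph_\alpha}$ and one of the following.*

1. $2^{\aleph_\alpha}$;
2. $\beth_{d+1}(\mu)$, *where* $\omega\le d<\omega_1$;
3. $\beth_{d-1}(\mu^{2^{\aleph_0}})$, *where* $0<d<\omega$;
4. $\beth_{d-1}(\mu^{\aleph_0}+\beth_2)$, *where* $0<d<\omega$;
5. $\beth_{d-1}(\mu+\beth_2)$, *where* $0<d<\omega$;
6. $\beth_{d-1}(\mu^{\aleph_0})$, *where* $0<d<\omega$;
7. $\beth_{d-1}(\mu+2^{\aleph_0})$, *where* $1<d<\omega$;
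8. $\beth_{d-1}(\mu)$, *where* $0<d<\omega$;
9. $\beth_{d-2}(\mu^{|\alpha+1|})$, *where* $1<d<\omega$;
10. $\beth_2$;
11. $|(\alpha+1)^n/{\sim_G}|-|\alpha^n/{\sim_G}|$ *for* $\alpha<\omega$, *and* $|\alpha|$ *for* $\alpha\ge\omega$, *where* $1<n<\omega$ *and* $G\le\mathrm{Sym}(n)$;
12. $1$.

*Proof.* By Theorems 2.1 and 2.2, we may keep the convention of Section 2. All lower bounds below are capped at $2^\kappa$.

Suppose some chain of length $d$ has uncountably many relevant classes, or a trivial wild one. Then Theorem 3.2(1) and Proposition 5.2(1) give line 3.

Assume otherwise, and let $w$ be the greatest level that is not tame, so that $1\le w\le d$. Theorem 3.2 gives the lower bound $\beth_{w+1}$.

- **$w=d$.** Proposition 5.2(2) gives the upper bound $\beth_{d-1}(\mu^\sigma+\beth_2)$. By Proposition 5.1(1) and (2) it is attained, giving line 4 or 5. The exception is when $d=1$ and every chain has just one relevant class, which gives line 10.
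- **$w<d$ and $\sigma=\aleph_0$.** Proposition 5.2(3) gives the upper bound of line 6. It is attained for infinite $\alpha$ by Proposition 5.1(2), and for finite $\alpha$ by $(*)$ and Proposition 5.1(4).
- **$w=d-1$ and $\sigma=1$.** Propositions 5.2(3) and 5.1(1), with the lower bound $\beth_d$, give line 7.
- **$w\le d-2$ and $\sigma=1$.** For infinite $\alpha$, Propositions 5.2(4) and 5.1(1) give $\beth_{d-1}(\mu)$, which is the common value of lines 8 and 9. For finite $\alpha$ the upper bound is $\beth_{d-1}$. It is attained if $w=d-2$, or if Proposition 5.1(4) applies with $n=d-1$, and then we have line 8. Otherwise the hypotheses of Section 5.3 hold, and Propositions 5.3 and 5.1(3) give line 8 or line 9. □

## A. Appendix: On domination

LEMMA A.1. *Let $M\subseteq N$ be models, $\psi\in L(M)$, and $E\downarrow_MN$. Then $E\psi(\mathfrak C)\downarrow_{M\psi(N)}N$. Consequently, if $\psi$ belongs to a regular type whose class is a constituent of $N/M$, that class is a constituent of $\psi(N)/M$.*

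*Proof.* Suppose $\theta(e,y,n)$ holds, with $e\in E$, $y$ a tuple from $\psi$, and $n\in N$. By finite satisfiability, some $m\in M$ satisfies $\exists y\,(\psi(y)\wedge\theta(m,y,n))$, and there is a witness in $N$. So $\mathrm{tp}(ey/N)$ is finitely satisfiable in $M\psi(N)$.

For the consequence, choose $E\downarrow_MN$ over which a realization of the regular type forks with $N$. By the first part, it forks with $\psi(N)$. □

Call $\varphi$ *minimal* for $\mathbf q$ if it has least rank among the formulas that lie in some type having $\mathbf q$ as a constituent. Any such type containing $\varphi$ does not fork over the parameters of $\varphi$, and its forking extensions are orthogonal to $\mathbf q$. So it has weight one and is regular.

LEMMA A.2. *Let $K\subseteq N_0\subseteq N$ be models.*

1. *A constituent of $N/N_0$ that is nonorthogonal to $K$ is a constituent of $N/K$.*
2. *$N/N_0\perp K$ if and only if $N_0$ dominates $N$ over $K$. In particular this holds if $N/K$ has weight one and $N_0\ne K$.*

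*Proof.* Let $\mathbf q\not\perp K$ be a constituent of $N/N_0$. Automorphisms over $K$ fix $\mathbf q$. So there is a model $K'\supseteq K$, with $K'\downarrow_KN$, over which a minimal formula $\varphi$ for $\mathbf q$ is defined.

Put $N_0'=K'\oplus N_0\subseteq N'=K'\oplus N$. Then $\mathbf q$ is a constituent of $N'/N'_0$, and hence of $\varphi(N')/N_0'$ by Lemma A.1. By minimality, some $y\in\varphi(N')$ has regular type of class $\mathbf q$ over $K'$ and satisfies $y\downarrow_{K'}N'_0$.

Since $N$ dominates $N'$ over $K'$, the element $y$ forks with $N$ over $K'$. This proves (1). It also shows that $K'y$ is independent over $K$ from $N_0$ but not from $N$, which gives one direction of (2). The other direction is immediate. □

## B. Appendix: Borel sets of types

Let $M$ be a countable model, and fix a sort. We use two standard observations.

- Nonforking extension from $M$ to a larger countable model is a continuous map of type spaces.
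- If $F\subseteq S(M)$ is $F_\sigma$, then the set of types that fail to be weakly orthogonal to some member of $F$ is $F_\sigma$. Indeed, this set is the projection of a $\sigma$-compact condition on $(a,y,y')$: that $y$ and $y'$ have the same type in $F$, and different types over $Ma$.

LEMMA B.1. *For a model $B\subseteq M$ and a class $\mathbf r$, the sets $\{t:t\perp B\}$ and $\{t:t\perp\mathbf r\}$ are $G_\delta$ in $S(M)$.*

*Proof.* Apply Lemma A.2(2) to a model dominated by a realization of $t$. It shows that $t\perp B$ if and only if $t$ is weakly orthogonal to every type over $M$ that does not fork over $B$. In each sort these types form a closed set. This gives the first assertion.

For the second, extend $M$ so that it carries a minimal formula $\varphi$ for $\mathbf r$ and a representative $r$. Let $F$ be the set of types over $M$ that contain $\varphi$ and are nonorthogonal to $r$.

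By minimality, a type $s\ni\varphi$ lies in $F$ if and only if some finite tuple of realizations of $s$, not necessarily independent, forks with a Morley sequence in $r$. Forking with a realization of a fixed type is an open condition, so $F$ is $F_\sigma$.

By Lemma A.1 and minimality, $t\not\perp\mathbf r$ if and only if $t$ fails to be weakly orthogonal to some member of $F$. □

Finally, we justify the Borel and analytic conditions used in the text. Code a countable configuration by the type of an enumeration. Defining schemes over a model are Borel functions of the code, and hence so are nonforking extensions and products.

By compactness, weak orthogonality is a Borel condition. So is orthogonality, since $t\perp t'$ if and only if all finite powers of $t$ and $t'$ are weakly orthogonal.

Domination over a countable model $V$ is also Borel. The condition $e\downarrow_Vx$ is a partial type in $e$, given by the defining scheme of $x/V$. The tuple $x$ dominates $b$ if and only if this partial type implies each formula of the corresponding partial type for $xb$. By compactness, that is an arithmetic condition on the code.

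Now let $\mathcal K$ be a countable set of classes with given representatives over $V$. The constituents of a finite tuple $b$ over $V$ lie in $\mathcal K$ if and only if, over some countable $V'\supseteq V$ with $V'\downarrow_Vb$, the tuple $b$ is dominated by finitely many independent realizations of nonforking extensions of these representatives. A countable tuple not contained in $V$ has weight one and a given class if and only if the same holds with a single realization. Both conditions are therefore analytic, uniformly in the codes.
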